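\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\oc}{\omega_{cusp}}
\newcommand{\heat}{\Big(\frac{\partial}{\partial t}-\Delta\Big)}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cusp K\"ahler-Ricci flow by smooth approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cusp K\"ahler-Ricci flow, logarithmic vector field, cusp K\"ahler-Einstein metric.}
\thanks{AMS Mathematics Subject Classification. 53C55, 32W20.}

\begin{abstract}
Let $D$ be a smooth hypersurface in a compact K\"ahler manifold $M$ with $K_M+D$ ample. We give a short proof of the theorem of Liu and Zhang that the cusp K\"ahler-Ricci flow exists for all time, is unique, and converges to the cusp K\"ahler-Einstein metric. The flow is obtained directly as a limit of smooth flows on $M$, and the metric is estimated by applying the Bochner formula to twisted holomorphic vector fields. The proof needs no conical theory, no existence theory on noncompact manifolds, and no curvature bound for a model metric.
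\end{abstract}

\maketitle

\section{Introduction}

In this paper, we construct the K\"ahler-Ricci flow with a cusp singularity along a divisor from smooth flows on a compact manifold. The purpose is to give an elementary proof of the existence, uniqueness and convergence theorems of Liu-Zhang \cite{LiuZ}. These include the existence of the cusp K\"ahler-Einstein metric of Kobayashi \cite{Kob} and Tian-Yau \cite{TY}, which we do not assume.

Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $D\subset M$ be a smooth hypersurface with $[\omega_0]=c_1(K_M)+c_1(D)$. Let $s$ be a defining section of $L_D$, and let $h$ be a Hermitian metric on $L_D$ with curvature form $\theta$. Factors of $2\pi$ are absorbed so that $\Ric(\omega_0)\in c_1(M)$ and $\ddb\log|s|_h^2=[D]-\theta$. We choose $h_0\in C^\infty(M)$ with $\ddb h_0=-\Ric(\omega_0)+\theta-\omega_0$, and put
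\[
\psi_0=-\log\log^2|s|_h^2,\qquad \oc=\omega_0+\ddb\psi_0 .
\]
We assume that $|s|_h<1$ and that $\oc>0$ on $M\setminus D$. Both hold once $h$ is multiplied by a small constant. A K\"ahler metric on $M\setminus D$ is a \emph{cusp metric} if it is uniformly equivalent to $\oc$. Where $D=\{z^n=0\}$, this means equivalence to
\[
\sqrt{-1}\sum_{j<n}dz^j\wedge d\bar z^j+\frac{\sqrt{-1}\,dz^n\wedge d\bar z^n}{|z^n|^2\log^2|z^n|^2}.
\]
The cusp K\"ahler-Ricci flow is
\begin{equation}\label{flow}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))-\omega(t)+[D],\qquad \omega(0)=\oc ,
\end{equation}
and the corresponding scalar equation on $(0,\infty)\times(M\setminus D)$ is
\begin{equation}\label{MA}
\frac{\partial\varphi}{\partial t}=\log\frac{(\omega_0+\ddb\varphi)^n}{\omega_0^n}-\varphi+h_0+\log|s|_h^2,\qquad \varphi(0)=\psi_0 .
\end{equation}
We use the notion of solution introduced in \cite{LiuZ}.

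\begin{defi}\label{def}
A family $\omega(t)$ is a \emph{long-time solution} of \eqref{flow} if the following hold for all $0<\delta<T<\infty$.
\begin{enumerate}
\item $\omega(t)$ is uniformly equivalent to $\oc$ on $[\delta,T]\times(M\setminus D)$.
\item $\partial_t\omega=-\Ric(\omega)-\omega$ holds classically on $(0,\infty)\times(M\setminus D)$.
\item The equation in \eqref{flow} holds between currents on $(0,\infty)\times M$.
\item $\omega(t)=\omega_0+\ddb\varphi(t)$, where $\varphi$ is continuous on $[0,\infty)\times(M\setminus D)$ and smooth there for $t>0$, and $\varphi(t)\to\psi_0$ in $L^1(M)$ as $t\to0^+$.
\item $\varphi-\psi_0$ is bounded on $(0,T]\times(M\setminus D)$.
\item $\partial_t\varphi$ is bounded on $[\delta,T]\times(M\setminus D)$.
\end{enumerate}
In (3), $\Ric(\omega)$ is the current $\Ric(\omega_0)-\ddb\log(\omega^n/\omega_0^n)$.
\end{defi}

There are two established ways to construct such a flow. Chau \cite{Chau} and Lott-Zhang \cite{LottZ} work on the complete manifold $M\setminus D$. This requires the bounded curvature of $\oc$ \cite{Kob}, Shi's existence theorem \cite{Shi}, and a maximum principle at infinity. Chau-Li-Shen \cite{CLS} extended this approach to more general initial data. Liu-Zhang \cite{LiuZ} instead let the cone angle of a conical flow tend to zero. This requires the conical flow with weak initial data \cite{LiuZ1}, Guenancia's uniform curvature bound for conical model metrics \cite{Gue}, and a barrier built from a singular elliptic Monge-Amp\`ere equation. More general existence and uniqueness results were later obtained from conical flows in \cite{LiuZ2}. Recently, Di Nezza-Guedj-Lu \cite{DGL} showed that the flow turns divisorial singularities into cusps, using the elliptic cusp solution and quasi-coordinates.

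Here we smooth the data once and apply Cao's theorem \cite{Cao} on $M$. The usual Laplacian estimate would require a uniform curvature bound for the smoothed metrics, and we avoid it as follows. Up to the volume form, a cusp metric is controlled by two conditions: vector fields tangent to $D$ have bounded length, and all vector fields have squared length $O(|s|_h^{-2}\log^{-2}|s|_h^2)$. Since $K_M+D$ is ample, both conditions can be tested on global holomorphic vector fields twisted by a power of $K_M+D$. The Bochner formula for such a field involves only the Ricci curvature of the evolving metric, and the flow cancels this term. We obtain the following theorem.

\begin{thm}\label{main}
Let $M$, $D$ and $\omega_0$ be as above. The flow \eqref{flow} has exactly one long-time solution $\omega(t)$. It has a potential $\varphi$ which solves \eqref{MA}, and there is a constant $C$ such that, on $(0,\infty)\times(M\setminus D)$,
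\begin{equation}\label{est}
C^{-1}\oc\le\omega(t)\le C\oc,\qquad |\partial_t\varphi|\le Ce^{-t},\qquad |\varphi-\psi_0|\le C(1-e^{-t}).
\end{equation}
Every solution of \eqref{MA} satisfying {\rm(1), (4), (5)} and {\rm(6)} is equal to $\varphi$.
\end{thm}

\begin{rem}
In \cite{LiuZ}, uniqueness means that the limit of the conical flows lies above every such solution of \eqref{MA}. Proposition \ref{cone} shows that this limit is $\varphi$, so Theorem \ref{main} contains that statement.
\end{rem}

\begin{rem}
Several devices below come from earlier work. Song-Weinkove \cite[Lemma 2.6]{SW} estimated the length of a holomorphic vector field along the flow near an exceptional divisor, and Shen \cite{Shen} used such estimates in place of trace estimates. Absorbing the twisting form by adding its potential to the test function is P\u aun's trick \cite{Pau}. Our smoothing of $\oc$ is a cusp analogue of the smoothing of conical metrics by Campana-Guenancia-P\u aun \cite{CGP}. The barrier $\delta\log|s|_h^2$ goes back to Tsuji \cite{Tsu} and is used throughout \cite{LiuZ}. What we add is the explicit smoothing of Lemma \ref{model} and the use of global generators of the twisted tangent and logarithmic tangent bundles in Proposition \ref{equiv}.
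\end{rem}

Since the constant in \eqref{est} does not depend on time, convergence follows quickly.

\begin{thm}\label{conv}
As $t\to\infty$, $\omega(t)$ converges in $C^\infty_{loc}(M\setminus D)$, and as a current on $M$, to a cusp metric $\omega_\infty$ with $\Ric(\omega_\infty)=-\omega_\infty+[D]$. This is the only cusp metric satisfying $\Ric(\omega)=-\omega$ on $M\setminus D$.
\end{thm}

Section 2 contains the construction of the flow, its uniqueness, and its identification with the limit of the conical flows. Theorem \ref{conv} is proved in Section 3.

\section{The long-time existence and uniqueness of the cusp flow}

Apart from textbook facts, we use three known results. None of them involves a singular metric.

\begin{itemize}
\item[(A)] (Cao \cite{Cao}; see also \cite{BG}.) If $\hat\omega$ is a K\"ahler metric on $M$ and $f\in C^\infty(M)$, then
\[
\frac{\partial u}{\partial t}=\log\frac{(\hat\omega+\ddb u)^n}{\hat\omega^n}-u+f,\qquad u(0)=0,
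\]
has a smooth solution on $[0,\infty)\times M$ with $\hat\omega+\ddb u>0$.
\item[(B)] (Kodaira, Serre; see \cite[Theorem 1.2.6]{Laz}.) If $E$ is a positive line bundle and $F$ is a holomorphic vector bundle on $M$, then $F\otimes E^k$ is generated by its global holomorphic sections for all large $k$.
\item[(C)] (Sherman-Weinkove \cite[Corollary 1.2]{ShW}.) Suppose $\omega(\tau)$, $0\le\tau\le1$, solves $\partial_\tau\omega=-\Ric(\omega)$ near a small closed ball, and $C^{-1}\omega_0\le\omega(\tau)\le C\omega_0$ there. Then, for $\tau\ge\delta>0$, the $C^m$ norm of $\omega(\tau)$ on the half ball is bounded in terms of $m$, $\delta$, $C$, $\omega_0$ and the ball.
\end{itemize}

From now on $r=|s|_h^2$, and $\ve>0$ is small. Constants $C$ do not depend on $\ve$ or $t$, and $P\approx Q$ means $C^{-1}Q\le P\le CQ$. We use relatively compact coordinate charts which either have closure disjoint from $D$ or satisfy $D=\{z^n=0\}$. In the second case we write $r=|z^n|^2e^{-\gamma}$ with $\gamma$ smooth.

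We first smooth $\log r$ and $\psi_0$. Fix a smooth convex function $\mu$ on $\mathbb R$ with $\mu(x)=0$ for $x\le-1$ and $\mu(x)=x$ for $x\ge1$. Set
\[
\ell_\ve=\log\ve+\mu\Big(\log\frac r\ve\Big),\qquad \eta_\ve=\theta+\ddb\ell_\ve .
\]
Then $\ell_\ve$ is smooth on $M$, $e^{\ell_\ve}\approx r+\ve$, and $\ell_\ve=\log r$ wherever $r\ge3\ve$. Off $D$,
\begin{equation}\label{eta}
\eta_\ve=(1-\mu')\,\theta+\mu''\,\sqrt{-1}\,\partial\log r\wedge\bar\partial\log r,\qquad 0\le\mu'\le1,\quad 0\le\mu''\le C .
\end{equation}
Next, with $\lambda=-\log(r+\ve)$ and $N=1-\log\ve$, set
\[
\chi_\ve=-2\log\lambda+\frac{2\lambda}{N},\qquad \hat\omega_\ve=\omega_0+\ddb\chi_\ve,\qquad B_\ve=e^{\chi_\ve-\ell_\ve}.
\]
The function $\chi_\ve$ is smooth on $M$ and tends to $\psi_0$ in $C^\infty_{loc}(M\setminus D)$ as $\ve\to0$. The bounded term $2\lambda/N$ is there to make the next lemma true.

\begin{lem}\label{model}
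We have $B_\ve\ge C^{-1}$ and $rB_\ve\le C$, and in each chart
\begin{equation}\label{local}
\hat\omega_\ve\approx\sqrt{-1}\sum_{j<n}dz^j\wedge d\bar z^j+B_\ve\sqrt{-1}\,dz^n\wedge d\bar z^n .
\end{equation}
In particular, $\hat\omega_\ve$ is a K\"ahler metric on $M$ and $\hat\omega_\ve^n\approx B_\ve\,\omega_0^n$.
\end{lem}

\begin{proof}
We have $\lambda\ge C^{-1}$ and $N-\lambda=1+\log(1+r/\ve)\ge1$. Hence $0<\lambda/N<1$ and $B_\ve\approx(r+\ve)^{-1}\lambda^{-2}=e^\lambda\lambda^{-2}$, which gives the two bounds on $B_\ve$.

Let $\sigma=r^{-1}\sqrt{-1}\,\partial r\wedge\bar\partial r$. In a chart meeting $D$ it equals $e^{-\gamma}\sqrt{-1}\,\xi\wedge\bar\xi$ with $\xi=dz^n-z^n\partial\gamma$, so it is smooth and semipositive on $M$. Regarding $\chi_\ve$ as a function of $r$, we find $\hat\omega_\ve=\omega_0-a\theta+b\sigma$, where
\[
a=r\frac{d\chi_\ve}{dr}=\frac{2r}{r+\ve}\Big(\frac1\lambda-\frac1N\Big),\qquad
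b=\frac{da}{dr}=\frac{2}{(r+\ve)\lambda^2}\cdot\frac{r+\ve\kappa}{r+\ve},\qquad
\kappa=\frac{\lambda(N-\lambda)}{N}.
\]
Since $\frac12\min(\lambda,1)\le\kappa\le N-\lambda\le1+r/\ve$, we get $b\approx B_\ve$. Since $0\le a\le2/\lambda$, we have $\pm a\theta\le\frac12\omega_0$ on a fixed neighbourhood of $D$ for all small $\ve$. Outside that neighbourhood, $\hat\omega_\ve\to\oc>0$ uniformly and $B_\ve\approx1$. Thus $\hat\omega_\ve\approx\omega_0+B_\ve\sigma$ on $M$. Finally, $rB_\ve\le C$ allows us to replace $\xi$ by $dz^n$ in this equivalence, and \eqref{local} follows.
\end{proof}

Let $u_\ve$ be the solution given by (A) for $\hat\omega=\hat\omega_\ve$ and
\[
f=f_\ve:=h_0+\log\frac{\hat\omega_\ve^n}{B_\ve\,\omega_0^n}.
\]
By Lemma \ref{model}, $|f_\ve|\le C$. Put $\varphi_\ve=\chi_\ve+u_\ve$ and $\omega_\ve(t)=\omega_0+\ddb\varphi_\ve(t)$. Then
\begin{equation}\label{MAe}
\frac{\partial\varphi_\ve}{\partial t}=\log\frac{\omega_\ve^n}{\omega_0^n}-\varphi_\ve+h_0+\ell_\ve,\qquad
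\frac{\partial\omega_\ve}{\partial t}=-\Ric(\omega_\ve)-\omega_\ve+\eta_\ve .
\end{equation}
We write $\tr$ for the trace with respect to $\omega_\ve(t)$, and $\Delta=\tr\ddb$.

\begin{lem}\label{zero}
On $[0,\infty)\times M$,
\[
|\dot u_\ve|\le Ce^{-t},\qquad |u_\ve|\le C(1-e^{-t}),\qquad \omega_\ve(t)^n\approx\hat\omega_\ve^n .
\]
\end{lem}

\begin{proof}
The function $e^t\dot u_\ve$ is annihilated by $\partial_t-\Delta$ and equals $f_\ve$ at $t=0$. The maximum principle gives the first bound, and integration in $t$ gives the second. The third follows from $\log(\omega_\ve^n/\hat\omega_\ve^n)=\dot u_\ve+u_\ve-f_\ve$.
\end{proof}

We now estimate vector fields. Give $E=K_M\otimes L_D$ a Hermitian metric with curvature form $\omega_0$. Let $T_M(-\log D)$ be the bundle whose local sections are the holomorphic vector fields tangent to $D$. Near $D$ it has the frame $\partial_1,\dots,\partial_{n-1},z^n\partial_n$. For a section $V=v\otimes e$ of $T_M\otimes E^k$ and a real $(1,1)$-form $\alpha=\sqrt{-1}\alpha_{i\bar j}dz^i\wedge d\bar z^j$, write $\alpha(V,\bar V)=\alpha_{i\bar j}v^i\bar v^j|e|^2$. Put $|V|^2=\omega_\ve(t)(V,\bar V)$.

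\begin{lem}\label{vector}
Let $V$ be a holomorphic section of $T_M\otimes E^k$ on $M$, with $k\ge0$. There is a constant $C$, depending on $V$ and $k$, such that on $[0,\infty)\times M$:
\begin{itemize}
\item[(a)] $|V|^2\le C$ if $V$ is tangent to $D$;
\item[(b)] $|V|^2\le CB_\ve$ in general.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $V\not\equiv0$. Put $\rho=0$ in case (a) and $\rho=-\log B_\ve=\ell_\ve-\chi_\ve$ in case (b). We must bound $e^\rho|V|^2$. In case (a) we have $v^n=O(|z^n|)$, so Lemma \ref{model} gives, in both cases,
\begin{equation}\label{ref}
e^\rho\,\hat\omega_\ve(V,\bar V)\le C .
\end{equation}

Write $V=v\otimes e$ locally, with $v$ and $e$ holomorphic. The Bochner formula $\Delta|v|^2=|\nabla v|^2-\Ric(v,\bar v)$ and the inequality $|\partial|v|^2|^2\le|v|^2|\nabla v|^2$ give
\[
\Delta\log|v|^2\ge-\frac{\Ric(v,\bar v)}{|v|^2}.
\]
Also $\ddb\log|e|^2=-k\omega_0$. By \eqref{MAe} the Ricci terms cancel, and wherever $V\ne0$,
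\begin{equation}\label{boch}
\heat\log|V|^2\le\frac{\eta_\ve(V,\bar V)}{|V|^2}+k\tr\omega_0 .
\end{equation}

In case (a), $v(\log r)=v^n/z^n-v(\gamma)$ is bounded, so $\eta_\ve(V,\bar V)\le C$ by \eqref{eta}. In case (b), \eqref{eta} gives $\eta_\ve+C\omega_0\ge0$, and therefore
\[
\frac{\eta_\ve(V,\bar V)}{|V|^2}\le\tr(\eta_\ve+C\omega_0)\le\Delta\ell_\ve+C'\tr\omega_0=\Delta\rho+\tr\hat\omega_\ve+(C'-1)\tr\omega_0 .
\]
Since $\omega_0\le C\hat\omega_\ve$, in both cases there is a constant $C_1$ such that
\[
\heat\big(\log|V|^2+\rho\big)\le C_1\tr\hat\omega_\ve+C_1\qquad\text{wherever } e^\rho|V|^2\ge1 .
\]

Let $Q=\log|V|^2+\rho-(C_1+1)u_\ve$, and consider a maximum point of $Q$ on $[0,T]\times M$. As $|u_\ve|\le C$, it suffices to bound $e^\rho|V|^2$ at this point, independently of $T$. If $t=0$ there, we use \eqref{ref}. So assume that $t>0$ and $e^\rho|V|^2\ge1$. Since $(\partial_t-\Delta)u_\ve=\dot u_\ve-n+\tr\hat\omega_\ve$, Lemma \ref{zero} gives
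\[
0\le\heat Q\le C-\tr\hat\omega_\ve .
\]
Thus the eigenvalues of $\omega_\ve$ with respect to $\hat\omega_\ve$ are bounded below at this point. Their product is bounded above by Lemma \ref{zero}. Hence $\omega_\ve\le C\hat\omega_\ve$ there, and \eqref{ref} completes the proof.
\end{proof}

\begin{pro}\label{equiv}
We have $\omega_\ve(t)\approx\hat\omega_\ve$ on $[0,\infty)\times M$.
\end{pro}

\begin{proof}
By (B), fix $k$ such that $T_M(-\log D)\otimes E^k$ and $T_M\otimes E^k$ are globally generated. Near any point, each of them has a frame consisting of global sections. Let $e$ be a local frame of $E^k$. For $j<n$, expand $\partial_j\otimes e$ in the frame of the first bundle, and expand $\partial_n\otimes e$ in the frame of the second. The coefficients do not depend on $\ve$ or $t$. Lemma \ref{vector} then gives, on a smaller neighbourhood,
\[
|\partial_j|^2_{\omega_\ve(t)}\le C\quad(j<n),\qquad |\partial_n|^2_{\omega_\ve(t)}\le CB_\ve .
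\]
A positive Hermitian matrix is at most $n$ times its diagonal part, so \eqref{local} yields $\omega_\ve(t)\le C\hat\omega_\ve$ there. Finitely many such neighbourhoods cover $M$. The lower bound follows because $\omega_\ve(t)^n\approx\hat\omega_\ve^n$.
\end{proof}

We can now let $\ve$ tend to zero.

\begin{thm}\label{exist}
Equation \eqref{MA} has a solution $\varphi$ satisfying \eqref{est}, and $\omega(t)=\omega_0+\ddb\varphi(t)$ is a long-time solution of \eqref{flow}. All derivatives of $\varphi$ are bounded on $[1,\infty)\times K$ for every compact $K\subset M\setminus D$.
\end{thm}

\begin{proof}
Fix $K$. For small $\ve$, on a fixed neighbourhood of $K$ we have $\ell_\ve=\log r$, $\eta_\ve=0$, $|\varphi_\ve|\le C_K$, and $C_K^{-1}\omega_0\le\omega_\ve(t)\le C_K\omega_0$. For each $t_0\ge0$, the metrics
\[
(1+\tau)\,\omega_\ve\big(t_0+\log(1+\tau)\big),\qquad 0\le\tau\le1,
\]
solve $\partial_\tau\omega=-\Ric(\omega)$ there. By (C), all space derivatives of $\omega_\ve(t)$ are bounded near $K$, uniformly in $\ve$ and in $t\ge\delta>0$. Interior estimates for $\Delta_{\omega_0}\varphi_\ve=\tr_{\omega_0}\omega_\ve-n$ bound the space derivatives of $\varphi_\ve$, and \eqref{MAe} then bounds the remaining derivatives.

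Hence a subsequence of $\varphi_\ve$ converges in $C^\infty_{loc}((0,\infty)\times(M\setminus D))$ to a solution $\varphi$ of the equation in \eqref{MA}, with the stated derivative bounds. Lemma \ref{zero} and Proposition \ref{equiv} pass to the limit and give \eqref{est}. This proves (1), (2), (4), (5) and (6) of Definition \ref{def}. The current $\omega_0+\ddb\varphi(t)$ is positive on $M$, since it is positive off $D$ and $\varphi(t)$ is bounded above.

It remains to check (3). Uniformly in $t$,
\[
\varphi=\psi_0+O(1),\qquad \dot\varphi=O(1),\qquad \log\frac{\omega^n}{\omega_0^n}=\psi_0-\log r+O(1).
\]
So every term of \eqref{MA} is locally integrable on $(0,\infty)\times M$, and by Fubini's theorem $\dot\varphi$ is the distributional time derivative of $\varphi$. Thus \eqref{MA} holds between distributions. Applying $\ddb$ and using $\ddb\log r=[D]-\theta$ gives \eqref{flow}.
\end{proof}

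For uniqueness we need only the following pointwise remark. It applies to $\omega=\omega(t)$ with constants independent of $t$.

\begin{lem}\label{barrier}
Let $\omega\ge C^{-1}\omega_0$ and $\omega+\ddb f$ be K\"ahler metrics on $M\setminus D$. There are $A,\delta_0>0$, depending only on $C$, $\theta$ and $\omega_0$, such that for $0<\delta\le\delta_0$ the function $\log\big((\omega+\ddb f)^n/\omega^n\big)$ is at most $A\delta$ at a maximum point of $f+\delta\log r$, and at least $-A\delta$ at a minimum point of $f-\delta\log r$.
\end{lem}

\begin{proof}
At these points we have $\ddb f\le\delta\theta$ and $\ddb f\ge-\delta\theta$, respectively. Now use $\pm\theta\le C'\omega$.
\end{proof}

\begin{thm}\label{unique}
Suppose $\tilde\omega(t)=\omega_0+\ddb\tilde\varphi(t)$ satisfies {\rm(1), (2), (4), (5)} and {\rm(6)} of Definition \ref{def}. Then $\tilde\omega(t)=\omega(t)$. If $\tilde\varphi$ solves \eqref{MA}, then $\tilde\varphi=\varphi$.
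\end{thm}

\begin{proof}
Let $f=\tilde\varphi-\varphi$. By (4) and (5), $f$ is continuous and bounded on $[0,T]\times(M\setminus D)$, and $f(0)=0$. Define $c$ by
\begin{equation}\label{diff}
\dot f+f=\log\frac{(\omega+\ddb f)^n}{\omega^n}+c .
\end{equation}
For fixed $t>0$, the function $c$ is pluriharmonic on $M\setminus D$ by (2), and bounded by (1), (5) and (6). It therefore extends to a pluriharmonic function on $M$, and so depends only on $t$. To eliminate it, we consider
\[
\Phi(t,x,y)=f(t,x)-f(t,y)+\delta\log r(x)+\delta\log r(y),\qquad 0<\delta\le\delta_0 .
\]
This function attains its maximum on $[0,T]\times(M\setminus D)^2$. If $t=0$ at a maximum point, then $\Phi\le0$. Otherwise, \eqref{diff} and Lemma \ref{barrier} give, at that point,
\[
0\le\dot f(t,x)-\dot f(t,y)\le2A\delta-\big(f(t,x)-f(t,y)\big)\le2A\delta-\Phi .
\]
So $\Phi\le2A\delta$ everywhere. Letting $\delta\to0$, we get $f(t,x)\le f(t,y)$ for all $x$ and $y$. Hence $f$ depends only on $t$, and $\tilde\omega=\omega$. If $\tilde\varphi$ solves \eqref{MA}, then $c=0$, so $\dot f+f=0$ and $f=0$.
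\end{proof}

Theorems \ref{exist} and \ref{unique} prove Theorem \ref{main}. We end this section by checking that $\varphi$ is the solution constructed in \cite{LiuZ}. That solution is the limit, as $\beta\to0$, of the potentials $\phi_\beta\in C^0([0,\infty)\times M)\cap C^\infty((0,\infty)\times(M\setminus D))$ of the conical flows
\begin{equation}\label{conical}
\begin{cases}
\dfrac{\partial\phi_\beta}{\partial t}=\log\dfrac{(\omega_0+\ddb\phi_\beta)^n}{\omega_0^n}-\phi_\beta+h_0+(1-\beta)\log r,\\[3mm]
\phi_\beta(0)=-2\log\dfrac{1-r^\beta}{\beta}.
\end{cases}
\end{equation}

\begin{pro}\label{cone}
For $0<\beta\le\delta_0$, any such solution of \eqref{conical} satisfies
\[
0\le\phi_\beta-\varphi\le\beta(A-\log r)\qquad\text{on }[0,\infty)\times(M\setminus D).
\]
\end{pro}

\begin{proof}
The difference $f=\phi_\beta-\varphi$ satisfies \eqref{diff} with $c=-\beta\log r>0$. With $x=-\beta\log r$, we have $f(0)=2\log\frac{x}{1-e^{-x}}$, which lies in $[0,x]$ because $xe^{-x/2}\le1-e^{-x}\le x$. On $[0,T]$ we have $f=-\psi_0+O(1)$, so $f+\beta\log r$ attains its maximum, and $f-\delta\log r$ its minimum, away from $D$.

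If the maximum occurs at $t=0$, it is nonpositive. If it occurs at $t>0$, then $\dot f\ge0$ there, and Lemma \ref{barrier} gives $f+\beta\log r\le A\beta$. In the same way, the minimum of $f-\delta\log r$ is at least $-A\delta$. Now let $\delta\to0$.
\end{proof}

\section{The convergence of the cusp flow}

In this section we deduce Theorem \ref{conv} from the time-independent estimates above.

\begin{proof}[Proof of Theorem \ref{conv}]
Since $|\dot\varphi|\le Ce^{-t}$, there is a function $\varphi_\infty=\psi_0+O(1)$ with $|\varphi(t)-\varphi_\infty|\le Ce^{-t}$ on $M\setminus D$. Hence $\omega(t)\to\omega_\infty:=\omega_0+\ddb\varphi_\infty$ as currents on $M$. By the derivative bounds in Theorem \ref{exist}, the convergence also holds in $C^\infty_{loc}(M\setminus D)$, and \eqref{est} gives $\omega_\infty\approx\oc$. Letting $t\to\infty$ in \eqref{MA}, we obtain
\[
\log\frac{\omega_\infty^n}{\omega_0^n}=\varphi_\infty-h_0-\log r .
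\]
Both sides lie in $L^1(M)$, and applying $\ddb$ gives $\Ric(\omega_\infty)=-\omega_\infty+[D]$.

Finally, let $\omega'$ be a cusp metric with $\Ric(\omega')=-\omega'$ on $M\setminus D$. The function $f=\log\big((\omega')^n/\omega_\infty^n\big)$ is bounded, and $\omega'=\omega_\infty+\ddb f$ on $M\setminus D$. Applying Lemma \ref{barrier} with $\omega=\omega_\infty$ at the extremal points of $f\pm\delta\log r$, we get $|f|\le\delta(A-\log r)$. Letting $\delta\to0$ gives $f=0$, so $\omega'=\omega_\infty$.
\end{proof}

\end{document}
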